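\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbf R}
\newcommand{\Sp}{\mathbf S}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\Pol}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sc}{Sc}

\begin{document}

\title[Sharp convexity for conformal-harmonic maps]{Sharp convexity, uniqueness and minimality for conformal-harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conformal-harmonic maps are the critical points of B\'erard's conformally invariant energy on an even dimensional manifold. For real valued maps their equation is given by the critical GJMS operator, which in dimension four is the Paneitz operator. Lin and Zhu studied the convexity of this energy for small maps from locally conformally flat 4-manifolds into spheres.

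We treat all compact manifolds with boundary of even dimension at least four, all closed targets, and maps that are small only in BMO. Energy convexity holds if and only if the Dirichlet GJMS operator is positive, and uniqueness holds if and only if its kernel is trivial. Both conditions can fail in the setting of Lin and Zhu, whose statements therefore need a correction. In dimension four we allow weak solutions. On a class of 4-manifolds containing all smooth bounded domains of $\R^4$, we also remove the smallness of the comparison map: small boundary data have a unique global minimizer, with a quantitative stability estimate.
\end{abstract}
\maketitle

\section{Introduction}

Much of the theory of harmonic maps from surfaces rests on the conformal invariance of the Dirichlet energy. B\'erard \cite{Be08,Be13} found an energy $\E$ with the same invariance for maps $u:(\M^{2m},g)\to\N\hookrightarrow\R^K$ in every even dimension. Its critical points are the \textit{conformal-harmonic maps}. For $m=2$,
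\begin{equation}\label{energy}
\E(u)=\int_\M|\tau(u)|^2+T(du,du),\qquad T:=\tfrac23\Sc g-2\Ric,
\end{equation}
where $\tau(u)$ is the tension field. On a flat domain this is the intrinsic bi-energy. The definition for $m\ge3$ is recalled in Appendix \ref{appA}. On real functions $\E$ is a quadratic form $Q$. The associated operator $P=(-\Delta)^m+\cdots$ is the critical GJMS operator \cite{GJMS}, and for $m=2$ it is the Paneitz operator $Pf=\Delta^2f-\Div(T\nabla f)$.

An \textit{energy convexity} estimate bounds the distance from a critical point to another map with the same boundary data by the difference of their energies. Colding and Minicozzi \cite{CM} proved one for harmonic maps of small energy on the disk; see also \cite{LaL}. Hineman, Huang and Wang \cite{HHW} treated extrinsic biharmonic maps on Euclidean domains. The intrinsic problem is harder because its energy is not coercive. Existence theorems are known for certain closed 4-manifolds and nonpositively curved targets \cite{BM}, and for the related functional $\int|\nabla du|^2$ \cite{Mo08,Sch}. On convexity, Laurain and Lin proved the following.

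\begin{thm}[\cite{LL}]\label{known}
Let $\M$ be the unit ball of $\R^4$. There are $\eps_0,C>0$ with the following property. If $u,v\in W^{2,2}(\M,\Sp^n)$, $v-u\in W^{2,2}_0$, $u$ is a weak critical point of $\E$, and
\begin{equation}\label{oldsmall}
\int_\M|\Delta u|^2\le\eps_0,\qquad\int_\M|dv|^4\le\eps_0,
\end{equation}
then $\int_\M|\Delta(v-u)|^2\le C(\E(v)-\E(u))$.
\end{thm}

Lin and Zhu \cite[Theorem 1.2 and Corollary 1.6]{LZ} stated this estimate, and the resulting uniqueness, for every compact locally conformally flat 4-manifold with boundary. They also raised the possibility of general domains and targets. A treatment of general targets on the ball is announced in \cite{LL}, but we are not aware that it has appeared. The recent account in \cite{LRT} lists \cite{LL,LZ} as the known results for the intrinsic energy.

In this paper we determine exactly when convexity and uniqueness hold. Throughout, $(\M,g)$ is compact and connected, of dimension $2m\ge4$, with smooth nonempty boundary, and $\N\subset\R^K$ is a smooth closed submanifold of positive dimension. Two maps in $W^{m,2}(\M,\N)$ have the \textit{same Dirichlet data} if their difference is in $W^{m,2}_0$. We call $P$ \textit{positive} if $Q(f)>0$ for all nonzero $f\in W^{m,2}_0(\M)$, and \textit{nondegenerate} if $Pf=0$ has no nonzero solution in $W^{m,2}_0(\M)$. Both properties depend only on the conformal class.

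For $m=2$, a conformal-harmonic map means any weak critical point in $W^{2,2}(\M,\N)$. For $m\ge3$ it means a critical point in $W^{m,2}(\M,\N)$ that is smooth in the interior; we do not study weak regularity in those dimensions. Smallness is measured by the interior BMO seminorm
\[
[u]:=\sup_B\frac1{|B|}\int_B|u-u_B|,\qquad B=B_r(x),\quad 0<r\le\sigma(x):=\min\{r_0,\tfrac12\rho(x)\}.
\]
Here $u_B$ is the mean of $u$, $\rho$ is the distance to $\partial\M$, and $r_0=r_0(\M)$ is a small fixed radius. We have $[u]\le C\|du\|_{L^{2m}}$ by the Poincar\'e inequality, and also $[u]\le\operatorname{diam}u(\M)$. Our first main result is

\begin{thm}\label{main}
There are $\eps_0,C>0$, depending only on $(\M,g)$ and $\N$, with the following property. Let $u,v\in W^{m,2}(\M,\N)$ have the same Dirichlet data, let $u$ be conformal-harmonic, and let $[u],[v]\le\eps$ with $0<\eps\le\eps_0$. Then
\begin{equation}\label{expansion}
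\big|\E(v)-\E(u)-Q(v-u)\big|\le C\eps\|v-u\|^2_{W^{m,2}},
\end{equation}
where $Q$ is summed over components. Moreover:
\begin{enumerate}
\item[(i)] If $P$ is positive, then $\|v-u\|^2_{W^{m,2}}\le C(\E(v)-\E(u))$.
\item[(ii)] If $P$ is nondegenerate and $v$ is also conformal-harmonic, then $u=v$.
\item[(iii)] These conditions on $P$ are necessary, for every $\N$. If the condition in {\rm(i)} or {\rm(ii)} fails, then the corresponding conclusion fails for every choice of constants, even for smooth maps arbitrarily $C^\infty$-close to a constant.
\end{enumerate}
\end{thm}

\begin{rmk}
The statements of \cite{LZ} impose no condition on $P$, and in that form they are not correct. Example \ref{exA} gives a family of conformal-harmonic maps from a locally conformally flat manifold into $\Sp^n$ that passes through a constant map and has fixed Dirichlet data. The argument of \cite[Section 4]{LZ} integrates by parts in flat metrics defined only on the pieces of a partition of $\M$, and the terms on the interfaces are not accounted for.

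For spherical targets $|du|^4\le|\Delta u|^2$, so \eqref{oldsmall} makes $[u]$ and $[v]$ small. Thus Theorem \ref{main} recovers the convexity statement of \cite{LZ} on every manifold where it is true. It needs neither conformal flatness, nor a spherical target, nor the smallness of any energy.
\end{rmk}

Theorems \ref{known} and \ref{main} compare $u$ only with small maps, so they do not tell us whether $u$ minimizes $\E$. Our second main result removes this restriction. For a smooth vector field $X$ on $\M^4$, put
\[
T_X:=T+(\Div X)\,g-\mathcal L_Xg-X^\flat\otimes X^\flat,
\]
and consider the condition
\begin{equation}\label{H}
T_X\ \text{is positive definite on $\M$ for some $X$.}
\end{equation}
By the transformation law of the Ricci tensor, $T_{-2\nabla\phi}$ is the tensor $T$ of the metric $e^{2\phi}g$. Hence \eqref{H} holds if some conformal metric satisfies $\Ric<\frac13\Sc g$, and in particular if $\M$ immerses conformally into an Einstein 4-manifold of positive scalar curvature. This includes all smooth compact domains with boundary in $\R^4$, $\mathbf H^4$, $\Sp^4$, $\mathbf{CP}^2$ and $\Sp^2\times\Sp^2$.

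\begin{thm}\label{global}
Let $m=2$ and assume \eqref{H}. There are $\eps_1,C>0$, depending only on $(\M,g)$ and $\N$, with the following property. Let $\varphi\in W^{2,2}(\M,\N)$ satisfy
\begin{equation}\label{smalldata}
\int_\M|\tau(\varphi)|^2+|d\varphi|^4\le\eps_1.
\end{equation}
Then $\E$ has a unique minimizer $u$ among all maps in $W^{2,2}(\M,\N)$ with the Dirichlet data of $\varphi$, and every such map $v$ satisfies
\begin{equation}\label{globalineq}
\int_\M|\tau(v)-\tau(u)|^2+\min\Big\{1,\int_\M|\Delta(v-u)|^2\Big\}\le C\big(\E(v)-\E(u)\big).
\end{equation}
The map $u$ is smooth in the interior. If $\varphi$ is conformal-harmonic, then $u=\varphi$.
\end{thm}

For $\N=\Sp^n$ the integral in \eqref{smalldata} equals $\int|\Delta\varphi|^2$. So the hypothesis on $v$ in \eqref{oldsmall} can be deleted, at the price of the truncation in \eqref{globalineq}. To our knowledge this is new even for the ball. The truncation cannot be removed (Example \ref{exB}), and \eqref{H} cannot be replaced by the positivity of $P$ (Example \ref{exC}). We do not claim that \eqref{H} is necessary.

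The proof of Theorem \ref{main} starts from the scheme of \cite{HHW,LL,LZ}. That scheme combines interior estimates and Hardy's inequality with the observation, used in \cite{CM}, that the normal part of $v-u$ is quadratically small. We replace the identities special to spheres by a pointwise bound for the Taylor remainder of the Lagrangian. Section \ref{secreg} supplies the regularity theory on curved domains. The main ingredient of Theorem \ref{global} is the coercivity estimate up to the boundary in Section \ref{seccoer}. Both theorems are proved in Section \ref{secproof}.

\section{Preliminary}

We regard $\M$ as a domain in a closed Riemannian manifold, in which all balls and distances are taken, and write $d_x=\operatorname{dist}(x,\cdot)$. The radius $r_0\le1$ is so small that the metric is uniformly close to the Euclidean one in normal coordinates of radius $4r_0$. Elements of $W_0^{m,2}(\M)$ are extended by zero. We abbreviate $\|\cdot\|=\|\cdot\|_{W^{m,2}}$ and $\|\cdot\|_p=\|\cdot\|_{L^p}$. The Hardy--Littlewood maximal function of $f$ is denoted by $f^*$; it satisfies $\|f^*\|_2\le C\|f\|_2$.

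Let $\pi$ be the nearest point projection onto $\N$. A map $u$ is critical if $\frac d{dt}\E(\pi(u+t\phi))|_{t=0}=0$ for all smooth $\phi$ compactly supported in the interior. Let $\Pi(y)$ and $\Pi^\perp(y)$ be the tangential and normal projections at $y\in\N$. Let $A(y)$ be the second fundamental form, composed with $\Pi(y)$ in both arguments, with the sign for which
\[
\tau(u)=\Pi(u)\Delta u=\Delta u-A(u)(du,du).
\]
We extend $\Pi$, $\Pi^\perp$ and $A$ smoothly to $y\in\R^K$. Since $\N$ is smooth and compact,
\begin{equation}\label{normal}
|\Pi^\perp(y)(y'-y)|\le C|y'-y|^2\qquad(y,y'\in\N).
\end{equation}

Denote by $\Pol(k,s)$ the set of finite sums of multilinear expressions
\[
a(x,u)[\nabla^{j_1}u,\dots,\nabla^{j_l}u],\qquad l\ge k,\quad j_i\ge1,\quad j_1+\dots+j_l\le s,
\]
with $a$ smooth on $\M\times\R^K$. Here $u$ is differentiated as an $\R^K$-valued function. For Theorem \ref{main} we need two properties of the energy.

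\begin{lem}\label{structure}
{\rm(a)} We have $\E(u)=Q(u)+\int_\M L(u)$, where $L\in\Pol(3,2m)$, and both $Q$ and $L$ contain only derivatives of orders $1,\dots,m$.

{\rm(b)} If $c:\R\to\N$ is a geodesic and $f$ is a smooth function with $Pf=0$, then $c\circ f$ is conformal-harmonic.
\end{lem}

For $m=2$, part (a) holds with $L=-|A(u)(du,du)|^2$. Part (b) follows from the intrinsic form of the equation,
\[
\Delta^u\tau(u)+\operatorname{tr}R^\N(\tau(u),du)du-\Div^u(T\,du)=0,
\]
whose left side is $(Pf)\,c'(f)$ for $u=c\circ f$. The general case is in Appendix \ref{appA}.

Part (a) extends $\E$ to bounded maps in $W^{m,2}(\M,\R^K)$. The Euler--Lagrange operator of this extension is $2H$, where $H(u)=Pu+F_0(u)$ and $F_0\in\Pol(2,2m)$. A smooth map into $\N$ is conformal-harmonic exactly when $H(u)=\Pi^\perp(u)H(u)$. Differentiating $\Pi^\perp(u)du=0$ shows that $\Pi^\perp(u)\nabla^ju$ is given by an element of $\Pol(2,j)$. Since $P1=0$, it follows that smooth conformal-harmonic maps satisfy
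\begin{equation}\label{EL}
Pu=F(u)\qquad\text{for a fixed }F\in\Pol(2,2m).
\end{equation}

We end with three standard inequalities. Iterating the one dimensional Hardy inequality along the geodesics normal to $\partial\M$ gives
\begin{equation}\label{hardy}
\sum_{j=0}^m\|\rho^{j-m}\nabla^jw\|_2\le C\|w\|,\qquad w\in W^{m,2}_0(\M);
\end{equation}
compare \cite[Theorem 1.5]{LZ}. On a smooth compact domain $\Omega$ of dimension four, Hardy's inequality with a point singularity reads
\begin{equation}\label{pointhardy}
\sup_{x\in\Omega}\int_\Omega f^2d_x^{-2}\le C\|f\|^2_{W^{1,2}(\Omega)}.
\end{equation}
Finally, let $w\in W_0^{m,2}(\M)$ and $W=(\sum_{j\le m}|\nabla^jw|)^*$. For almost every $x$,
\begin{equation}\label{interp}
|\nabla^jw|(x)\le C\big(r^{-j}[w]+r^{m-j}W(x)\big),\qquad 1\le j\le m,\quad0<r\le\sigma(x).
\end{equation}
This is clear for $j=m$. For $j<m$, work in a chart and let $p$ be the averaged Taylor polynomial of degree $m-1$ of $w-w_B$ on $B=B_r(x)$. Then $|\partial^jp|\le Cr^{-j}[w]$ on $B$, and Sobolev's representation formula gives
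\[
|\partial^j(w-p)|(x)\le C\int_Bd_x^{-m-j}|\partial^mw|\le Cr^{m-j}W(x).
\]
Pointwise interpolation of this kind goes back to Hedberg \cite{He}; see \cite{MS}, and \cite{St} for the integrated inequality with a BMO term.

\section{Regularity of conformal-harmonic maps on manifolds}\label{secreg}

On flat four dimensional domains, weakly intrinsic biharmonic maps are smooth \cite{Wa,LR}. We give a proof for an arbitrary metric that needs no choice of gauge. It produces bounded test sections from Kato's inequality, an idea taken from the work of Leinfelder and Simader \cite{LS} on magnetic Schr\"odinger operators.

\begin{lem}\label{linear}
Let $m=2$ and $2\le p<4$. There is $\kappa_p>0$ such that the following holds on each ball $B$ of radius at most $r_0$. If $b$ is a matrix valued vector field with $\|b\|_{L^4(B)}\le\kappa_p$, and $z\in W^{1,2}_0(B,\R^K)$ satisfies $\Delta z+b\cdot\nabla z\in L^p(B)$, then $z\in W^{2,p}(B)$.
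\end{lem}

\begin{proof}
On $W^{2,p}\cap W_0^{1,2}$ we have the scale invariant bound
\[
\|b\cdot\nabla z\|_p\le\kappa_p\|\nabla z\|_{4p/(4-p)}\le C_p\kappa_p\|\Delta z\|_p.
\]
So for small $\kappa_p$ the operator $\Delta+b\cdot\nabla$ maps this space onto $L^p$. It is injective on $W_0^{1,2}$, because $|\int(b\cdot\nabla z)\cdot z|\le C\kappa_p\|\nabla z\|_2^2$.
\end{proof}

\begin{thm}\label{smooth}
If $m=2$, every conformal-harmonic map $u\in W^{2,2}(\M,\N)$ is smooth in the interior of $\M$.
\end{thm}

\begin{proof}
Write $\tau=\tau(u)$ and $\Pi=\Pi(u)$, and call $\psi$ tangent if $\Pi\psi=\psi$. The variation of $\tau$ in the direction $\psi=\Pi\phi$ is
\[
\Delta\psi-DA(u)[\psi](du,du)-2A(u)(du,d\psi),
\]
and the last term is normal. Hence
\begin{equation}\label{weak}
\int\tau\cdot\Delta\psi=\int f\cdot\psi,
\end{equation}
where $f$ is defined by $f\cdot\psi=\tau\cdot DA(u)[\psi](du,du)+\Div(T\,du)\cdot\psi$. In particular
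\[
|f|\le V|\tau|+f_0,\qquad V=C|du|^2,\qquad 0\le f_0\in L^2.
\]
By mollifying and then applying $\Pi$, we extend \eqref{weak} to all compactly supported tangent $\psi\in W^{2,2}\cap L^\infty$. Let $B$ be a small ball about an interior point, and let $G$ be the Dirichlet Green operator of $-\Delta$ on $B$. Its kernel is at most $Cd_x^{-2}$.

\textit{Step 1: test sections.} Let $e$ be bounded and tangent. By the Riesz representation theorem there is a tangent $\psi\in W_0^{1,2}(B)$ with
\begin{equation}\label{dual}
\int d\psi\cdot d\phi=\int e\cdot\phi\qquad\text{for all tangent }\phi\in W^{1,2}_0(B),
\end{equation}
and $\|\psi\|_{W^{1,2}}\le C\|e\|_{4/3}$. Put $\psi_s=(|\psi|^2+s^2)^{1/2}$ and take $\phi=\eta\psi/\psi_s$ with $0\le\eta\in C_c^\infty(B)$. This gives $-\Delta\psi_s\le|e|$ weakly. The maximum principle yields $\psi_s-s\le G|e|$, so $|\psi|\le G|e|$ and $\psi$ is bounded.

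Split an arbitrary test function into its tangential and normal parts. Using \eqref{dual} and $\Pi^\perp d\psi=-(d\Pi^\perp)\psi$, we obtain
\[
-\Delta\psi=e+2\nabla\Pi^\perp\cdot\nabla\psi+(\Delta\Pi^\perp)\psi.
\]
The last term is in $L^2$, so $\psi\in W^{2,2}(B)$ by Lemma \ref{linear} if $B$ is small. Now \eqref{dual} says that $\Pi\Delta\psi=-e$.

\textit{Step 2: $\tau\in L^4_{loc}$.} Fix $0\le\zeta\in C_c^\infty(B)$ and put $y=\zeta|\tau|$. Given a bounded function $k\ge0$, apply Step 1 to $e=k\tau/|\tau|$, with $e=0$ where $\tau=0$. Testing \eqref{weak} with $\zeta\psi$ gives
\[
\int ky\le\int\zeta|f|\,Gk+C_\zeta\|\tau\|_2\|\psi\|_{W^{1,2}}\le\int k\,G(\zeta|f|)+C_\zeta\|\tau\|_2\|k\|_{4/3}.
\]
By duality, $(y-G(\zeta|f|))_+\in L^4$. Since $Gf_0\in L^4$, we have
\[
y\le\mathcal Ky+y_0,\qquad\mathcal Ky:=G(Vy),\qquad0\le y_0\in L^4(B).
\]
As $G$ maps $L^{4/3}$ to $L^4$, the norm of $\mathcal K$ on $L^4$ is at most $C\|V\|_{L^2(B)}$. By the symmetry of $G$, its norm on $L^1(V\,dv_g)$ is at most
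\[
\sup_BGV\le C\big(\|\nabla^2u\|^2_{L^2(2B)}+\|du\|^2_{L^4(2B)}\big),
\]
where we applied \eqref{pointhardy} to a cutoff of $|du|$. Both norms are at most $\frac12$ if $B$ is small. Since $\mathcal K$ preserves order, $y\le\mathcal K^{j+1}y+\sum_{i\le j}\mathcal K^iy_0$. The series converges in $L^4$, and
\[
\|\mathcal K^{j+1}y\|_1\le C\|V\mathcal K^jy\|_1\le C2^{-j}\|Vy\|_1\to0.
\]
Hence $y\in L^4$.

\textit{Step 3: bootstrap.} The map $z=\zeta u$ satisfies $\Delta z-A(u)(du,dz)\in L^4$. Lemma \ref{linear}, used on small balls, gives $u\in W^{2,p}_{loc}$ for all $p<4$. So $du\in L^q_{loc}$ for all $q<\infty$. Taking $\psi=\Pi\phi$ in \eqref{weak}, we arrive at the system
\[
\Delta\tau=2\Div((\nabla\Pi)\tau)-(\Delta\Pi)\tau+\Pi f,\qquad\Delta u=\tau+A(u)(du,du).
\]
The first equation gives $\tau\in W^{1,p}_{loc}$ for all $p<4$. The second then gives $u\in W^{2,q}_{loc}$ for all $q<\infty$. If $k\ge2$ and $u\in W^{k,q}_{loc}$ for all $q<\infty$, the right side of the first equation is in $W^{k-3,q}_{loc}$. Hence $\tau\in W^{k-1,q}_{loc}$ and $u\in W^{k+1,q}_{loc}$, and the theorem follows by induction.
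\end{proof}

The next estimate holds for every $m\ge2$. Its proof uses the familiar point selection argument, as in \cite{Sc}.

\begin{thm}\label{ereg}
There is $\eps_0\in(0,1]$ such that every conformal-harmonic map with $[u]\le\eps\le\eps_0$ satisfies $|\nabla^ju|\le C_j\eps\rho^{-j}$ for all $j\ge1$.
\end{thm}

\begin{proof}
The map is smooth in the interior and solves \eqref{EL}. Put $D=\sum_{j=1}^{2m-1}|\nabla^ju|^{1/j}$. We claim that, for $r\le\sigma(x)$,
\begin{equation}\label{improve}
D\le2/r\ \text{ on }B_r(x)\quad\Longrightarrow\quad r^j|\nabla^ju|(x)\le C_j\eps\ \text{ for all }j\ge1.
\end{equation}
Rescale $B=B_r(x)$ to unit size. Every factor in $F$ has order at most $2m-1$. Regarding all factors but one in each term as coefficients, we see that $u-u_B$ solves a homogeneous linear system with principal part $(-\Delta)^m$ and uniformly bounded lower order coefficients. Interior $L^p$ estimates and interpolation bound its $W^{2m,p}$ norm on a smaller ball by a constant times its $L^1$ norm, hence by $C_p\eps$. For $p>2m$ this bounds the coefficients in a H\"older norm. Repeated use of the Schauder estimates proves \eqref{improve}.

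Now fix an interior point $x_0$, let $s=\sigma(x_0)$, and let $x$ maximize $(s-d_{x_0})D$ on $\overline{B_s(x_0)}$. Suppose the maximum is at least $2$. Then $r:=1/D(x)\le(s-d_{x_0}(x))/2\le\sigma(x)$, and maximality gives $D\le2/r$ on $B_r(x)$. By \eqref{improve}, $1=rD(x)\le C\eps^{1/(2m-1)}$, which is false for small $\eps_0$. Hence $D\le4/s$ on $B_{s/2}(x_0)$. Apply \eqref{improve} on this ball, and note that $\sigma\ge\rho/C$.
\end{proof}

\section{A coercivity estimate on 4-manifolds}\label{seccoer}

In this section $m=2$, and we do not assume \eqref{H}. Put
\[
J(v):=\int_\M|\tau(v)|^2+|dv|^2.
\]
A bound on $J$ gives no bound in $W^{2,2}$, as Example \ref{exB} shows. Smallness of $J$ does.

\begin{thm}\label{coercive}
There are $\delta_0,C>0$, depending only on $(\M,g)$ and $\N$, with the following property. If $v,\varphi\in W^{2,2}(\M,\N)$ have the same Dirichlet data and
\[
\|\tau(\varphi)\|_2+\|d\varphi\|_4\le\delta,\qquad J(v)\le\delta^2,\qquad0<\delta\le\delta_0,
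\]
then $\|v-\varphi\|\le C\delta$.
\end{thm}

We use the stress-energy tensor $S(v)=\frac12|dv|^2g-dv\otimes dv$, where the $\R^K$-components are contracted. It lies in $W^{1,4/3}$ and satisfies $\Div S(v)=-\tau(v)\cdot dv$. For a vector field $Y\in W^{1,4}(\M)$ let
\[
I(v,Y):=\int_\M\langle S(v),\nabla Y\rangle-\tau(v)\cdot dv(Y).
\]
If $v-\varphi\in W^{2,2}_0$, approximating $v-\varphi$ by test functions shows that $S(v)-S(\varphi)\in W_0^{1,4/3}$. Therefore
\begin{equation}\label{stress}
I(v,Y)=I(\varphi,Y).
\end{equation}

The use of the monotonicity formula to pass from an $L^2$ bound on the tension field to an interior Morrey bound is known from Moser's work; see \cite{Mo05,Mo15}. At the boundary, \eqref{stress} produces the error $\int|d\varphi|^2d_x^{-2}$, which $\|d\varphi\|_4$ does not control. We deal with it by induction over the sublevel sets of this potential.

\begin{proof}[Proof of Theorem \ref{coercive}]
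Let $w=v-\varphi$ and $\delta_0\le1$. Choose a smooth compact connected domain $\M'$ with nonempty boundary that contains $\M$ in its interior, and let $G$ be its Dirichlet Green operator. The kernel of $G$ is at most $Cd_x^{-2}$, and on $\M\times\M$ it is at least $d_x^{-2}/C$. Put
\[
\Psi:=\delta^{-1}G(\mathbf 1_\M|d\varphi|^2)\ge0.
\]
The $L^2$ estimate, the Sobolev inequality and \eqref{pointhardy} give, on $\M'$,
\begin{equation}\label{Psi}
\|\nabla^2\Psi\|_2+\|\nabla\Psi\|_4+\sup_x\|d_x^{-1}\nabla\Psi\|_2\le C\delta.
\end{equation}
Define
\[
a(t):=\|dv\|^2_{L^4(\M\cap\{\Psi\le t\})}.
\]
This function is bounded and nondecreasing, and $a(-1)=0$. We shall prove that, for $\delta_0$ small independently of $t$,
\begin{equation}\label{induct}
a(t)\le\delta\quad\Longrightarrow\quad a(t+1)\le\delta.
\end{equation}
Induction and monotone convergence then give $\|dv\|_4^2\le\delta$. Consequently
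\[
\|w\|\le C\|\Delta w\|_2\le C\big(\|\tau(v)\|_2+\|\tau(\varphi)\|_2+\|dv\|_4^2+\|d\varphi\|_4^2\big)\le C\delta,
\]
which is the theorem. So assume $a(t)\le\delta$. No constant below depends on $t$.

\textit{Step 1: a Morrey bound.} We claim that for almost every $x\in\M$ with $\Psi(x)\le t+2$,
\begin{equation}\label{morrey}
r^{-2}\int_{B_r(x)}|dw|^2\le C\delta\qquad(0<r\le r_0).
\end{equation}
Choose a smooth convex function $\beta$ with $\beta=0$ on $(-\infty,t-1]$, $\beta'=1$ on $[t,\infty)$ and $\beta''\le2$. Put $\xi=\beta'(\Psi)$. Computing the Laplacian of $\beta(\Psi)-\beta(0)\in W^{2,2}\cap W_0^{1,2}(\M')$, we find
\[
\delta^{-1}G(\xi\mathbf 1_\M|d\varphi|^2)=\beta(\Psi)-\beta(0)+G\big(\beta''(\Psi)|\nabla\Psi|^2\big)\quad\text{a.e.}
\]
Where $\Psi\le t+2$, the right side is at most $3+C\delta^2$ by \eqref{Psi}. So for almost every such $x\in\M$,
\begin{equation}\label{potential}
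\int_\M\xi|d\varphi|^2d_x^{-2}\le C\delta.
\end{equation}

Let $\zeta$ be a cutoff equal to $1$ on $B_{r_0}(x)$ and supported in $B_{2r_0}(x)$, and put
\[
Z=\tfrac12\zeta\,\nabla\log(d_x^2+r^2).
\]
Since $\nabla^2(d_x^2/2)=g+O(d_x^2)$ on $B_{2r_0}(x)$, we have, uniformly in $x$ and $r$,
\[
|Z|\le d_x^{-1},\qquad\nabla Z=\frac g{d_x^2+r^2}-2Z\otimes Z+O(1),\qquad|\nabla Z|\le Cd_x^{-2}.
\]
In dimension four this gives
\[
\langle S(v),\nabla Z\rangle=\frac{r^2|dv|^2}{(d_x^2+r^2)^2}+2|dv(Z)|^2+O(|dv|^2).
\]
We use $Y=\xi Z$ in \eqref{stress}. The term $2|dv(Z)|^2$ absorbs $\tau(v)\cdot dv(Z)$ up to $|\tau(v)|^2/8$. Also $\nabla\xi$ vanishes outside $\{\Psi\le t\}$. Hence
\[
I(v,Y)\ge\int_\M\frac{\xi r^2|dv|^2}{(d_x^2+r^2)^2}-CJ(v)-Ca(t)\|d_x^{-1}\nabla\Psi\|_2
\ge\frac1{4r^2}\int_{\M\cap B_r(x)}\xi|dv|^2-C\delta^2.
\]
On the other hand, \eqref{Psi}, \eqref{potential} and the Cauchy--Schwarz inequality give
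\[
|I(\varphi,Y)|\le C\int_\M\Big(\frac{\xi|d\varphi|^2}{d_x^2}+\frac{|d\varphi|^2|\nabla\Psi|}{d_x}+\frac{\xi|\tau(\varphi)||d\varphi|}{d_x}\Big)\le C(\delta+\delta^3+\delta^{3/2}).
\]
Thus $\int_{\M\cap B_r(x)}\xi|dv|^2\le C\delta r^2$. By H\"older's inequality,
\[
\int_{\M\cap B_r(x)}(1-\xi)|dv|^2+|d\varphi|^2\le Cr^2(a(t)+\delta^2),
\]
and \eqref{morrey} follows.

\textit{Step 2: interpolation.} Let $t+1\le s<s'\le t+2$ and $\theta=s'-s$. Composing $\Psi$ with a cutoff, we obtain $0\le\eta\le1$ with $\eta=1$ on $\{\Psi\le s\}$, $\eta=0$ on $\{\Psi\ge s'\}$, and
\[
\|\nabla\eta\|_4\le C\delta\theta^{-1},\qquad\|\nabla^2\eta\|_2\le C\delta\theta^{-2}.
\]
Put $f=\eta|dw|\in W_0^{1,2}(\M)$. We apply the $L^2$ estimate for the Dirichlet Laplacian to $\eta w$. Since $|w|\le\operatorname{diam}\N$, we get
\begin{align}
\|\nabla f\|_2&\le C\big(\|\eta\Delta w\|_2+\||\nabla\eta||dw|\|_2+\|\nabla^2\eta\|_2\big)\notag\\
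&\le C\big(\delta+a(s')+\delta\theta^{-1}(a(s')^{1/2}+\delta)+\delta\theta^{-2}\big)\le C\big(a(s')+\delta\theta^{-2}\big).\label{gradf}
\end{align}
The Poincar\'e inequality, summed over dyadic balls, gives for almost every $x$
\[
f(x)\le f_{B_r(x)}+Cr|\nabla f|^*(x)\qquad(0<r\le r_0).
\]
Where $f(x)\ne0$, \eqref{morrey} gives $f_{B_r(x)}\le C\delta^{1/2}/r$. In addition, $f_{B_{r_0}(x)}\le C\|dw\|_2\le C\delta$. Choose $r^2=\delta^{1/2}/|\nabla f|^*(x)$ if this is at most $r_0^2$, and $r=r_0$ otherwise. In both cases
\[
f^2\le C\delta^{1/2}|\nabla f|^*+C\delta^2.
\]
Taking $L^2$ norms and using \eqref{gradf}, we conclude that
\[
a(s)\le2\|f\|_4^2+2\delta^2\le C_1\delta^{1/2}a(s')+C_1\delta^{3/2}(s'-s)^{-2}.
\]
Assume $C_1\delta_0^{1/2}\le\frac18$ and iterate along $s_i=t+2-2^{-i}$. Since $a$ is bounded,
\[
a(t+1)\le C_1\delta^{3/2}\sum_{i\ge0}8^{-i}4^{i+1}=8C_1\delta^{3/2}\le\delta.
\]
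This proves \eqref{induct}.
\end{proof}

\section{Proof of the main results}\label{secproof}

In the next three lemmas $u,v,\eps$ are as in Theorem \ref{main}, with $\eps_0$ as in Theorem \ref{ereg}. We put $w=v-u$ and $u_t=u+tw$ for $0\le t\le1$. The maps $u_t$ take values in a fixed compact subset of $\R^K$, and $\E$ denotes the extension given by Lemma \ref{structure}.

\begin{lem}\label{remainder}
We have $\int_\M|\partial_t^2L(u_t)|\le C\eps\|w\|^2$ for $0\le t\le1$.
\end{lem}

\begin{proof}
Let $W$ be as in \eqref{interp}, and put $r(x)=\min\{\sigma(x),(\eps/W(x))^{1/m}\}$. Since $[w]\le2\eps$, Theorem \ref{ereg} and \eqref{interp} give almost everywhere
\begin{equation}\label{scale}
|\nabla^jw|+|\nabla^ju_t|\le C\eps r^{-j}\qquad(1\le j\le m).
\end{equation}
Each term of $\partial_t^2L(u_t)$ consists of a bounded coefficient, two factors $\nabla^iw$ and $\nabla^{i'}w$ with $0\le i,i'\le m$, and further factors $\nabla^ju_t$ with $1\le j\le m$. The total order is at most $2m$, and at least three factors have positive order. In particular, at least one factor $\nabla^ju_t$ occurs.

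Where $r=\sigma$, we apply \eqref{scale} only to the factors $\nabla^ju_t$. The term is then at most
\[
C\eps\,\big(\rho^{i-m}|\nabla^iw|\big)\big(\rho^{i'-m}|\nabla^{i'}w|\big).
\]
Where $r<\sigma$, we apply \eqref{scale} to all factors of positive order and use $|w|\le C$. The term is then at most $C\eps^3r^{-2m}=C\eps W^2$. Now integrate, using \eqref{hardy} and $\|W\|_2\le C\|w\|$.
\end{proof}

\begin{lem}\label{firstorder}
We have $\big|\frac d{dt}\E(u_t)|_{t=0}\big|\le C\eps\|w\|^2$.
\end{lem}

\begin{proof}
By the Sobolev inequality, $\nabla^j$ maps $W^{m,2}$ into $L^{2m/j}$ for $1\le j\le m$. So for bounded $\phi\in W^{m,2}$,
\[
\ell(\phi):=\frac d{dt}\Big|_{t=0}\E(u+t\phi)=\sum_{j=0}^m\int_\M b_j\cdot\nabla^j\phi,\qquad b_j\in L^{2m/(2m-j)}.
\]
Take cutoffs $0\le\chi_k\le1$ that vanish for $\rho\le1/k$, equal $1$ for $\rho\ge2/k$, and satisfy $|\nabla^j\chi_k|\le Ck^j$. By \eqref{hardy}, $\chi_kw\to w$ in $W^{m,2}$. The convergence is also pointwise and bounded, so $\ell(\chi_kw)\to\ell(w)$.

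The vector $H(u)$ is normal to $\N$ at $u$, and $|H(u)|\le C\eps\rho^{-2m}$ by Theorem \ref{ereg}. Hence \eqref{normal} and \eqref{hardy} give
\[
|\ell(\chi_kw)|=2\Big|\int_\M\chi_kH(u)\cdot\Pi^\perp(u)w\Big|\le C\eps\int_\M\rho^{-2m}|w|^2\le C\eps\|w\|^2.\qedhere
\]
\end{proof}

\begin{lem}\label{difference}
If $v$ is also conformal-harmonic, then $\|Pw\|_{W^{-m,2}}\le C\eps\|w\|$.
\end{lem}

\begin{proof}
By \eqref{EL}, in the interior of $\M$ we have
\[
Pw=\int_0^1\partial_tF(u_t)\,dt=\sum_{j=0}^{2m-1}c_j\nabla^jw.
\]
Here $c_j$ is the average over $t$ of an element of $\Pol(1,2m-j)$ evaluated at $u_t$. Theorem \ref{ereg}, applied to $u$ and $v$, gives $|\nabla^lc_j|\le C\eps\rho^{j-l-2m}$ for $0\le l\le m$. Pair the equation with a test function $\phi$, and integrate by parts $j-m$ times in each term with $j>m$. By \eqref{hardy},
\[
\Big|\int_\M Pw\cdot\phi\Big|\le C\eps\sum_{i,i'\le m}\int_\M\rho^{i-m}|\nabla^iw|\;\rho^{i'-m}|\nabla^{i'}\phi|\le C\eps\|w\|\|\phi\|.\qedhere
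\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Taylor's formula gives
\[
\E(v)-\E(u)-Q(w)=\frac d{dt}\Big|_{t=0}\E(u_t)+\int_0^1(1-t)\int_\M\partial_t^2L(u_t)\,dt.
\]
So \eqref{expansion} follows from Lemmas \ref{remainder} and \ref{firstorder}.

If $P$ is positive, G\aa rding's inequality and Rellich's theorem give $Q(w)\ge\|w\|^2/C$. After decreasing $\eps_0$, (i) follows from \eqref{expansion}. If $P$ is nondegenerate, then $P:W_0^{m,2}\to W^{-m,2}$ is invertible by the Fredholm alternative. Lemma \ref{difference} gives $\|w\|\le C\eps\|w\|$, which proves (ii) for small $\eps_0$.

For (iii), take a unit speed geodesic $c:\R\to\N$ and let $u\equiv c(0)$. Suppose $P$ is not positive. Then either $Q(f)<0$ for some test function $f$, or $Q\ge0$ and $P$ has a nontrivial Dirichlet kernel. Elements of this kernel are smooth up to the boundary. In both cases there is a nonzero $f\in C^\infty(\M)\cap W_0^{m,2}$ with $Q(f)\le0$.

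The maps $v_s=c\circ(sf)$ have the Dirichlet data of $u$, and $v_s-u=sfc'(0)+O(s^2)$ in every $C^k$ norm. By \eqref{expansion}, $\E(v_s)-\E(u)\le Cs^3$ for small $s>0$, while $\|v_s-u\|^2\ge s^2/C$. So the conclusion of (i) fails. If $P$ is degenerate, choose $f$ in its kernel. Then every $v_s$ is conformal-harmonic by Lemma \ref{structure}(b), and the conclusion of (ii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Fix $X$ as in \eqref{H}. We have
\[
2\langle S(v),\nabla X\rangle=\big((\Div X)g-\mathcal L_Xg\big)(dv,dv).
\]
Completing the square in \eqref{energy} therefore gives
\begin{equation}\label{square}
\E(v)+2I(v,X)=\int_\M|\tau(v)-dv(X)|^2+T_X(dv,dv).
\end{equation}
The right side lies between $c_1J(v)$ and $CJ(v)$ for some $c_1>0$. The same identity holds for real functions $f\in W_0^{2,2}$, for which $I(f,X)=0$. Hence $P$ is positive.

Let $\mathcal A$ be the set of maps in $W^{2,2}(\M,\N)$ with the Dirichlet data of $\varphi$. By \eqref{stress} and \eqref{square},
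\begin{equation}\label{lower}
\E(v)-\E(\varphi)\ge c_1J(v)-CJ(\varphi)\qquad(v\in\mathcal A).
\end{equation}
Under the hypotheses of Theorem \ref{coercive} we have $\|dv\|_4\le C\delta$. Fix $\delta\le\delta_0$ so small that this implies $[v]\le\eps_0$, with $\eps_0$ from Theorem \ref{main}. Put $\mathcal A_0=\{v\in\mathcal A:J(v)\le\delta^2\}$. If $\eps_1$ is small, then $\|\tau(\varphi)\|_2+\|d\varphi\|_4\le\delta$, $\varphi\in\mathcal A_0$, and \eqref{lower} gives
\begin{equation}\label{far}
\E(v)-\E(\varphi)\ge\tfrac12c_1J(v)>\tfrac12c_1\delta^2\qquad(v\in\mathcal A\setminus\mathcal A_0).
\end{equation}

By Theorem \ref{coercive}, $\mathcal A_0$ is bounded in $W^{2,2}$. So a minimizing sequence $v_k$ for $\E$ in $\mathcal A_0$ has a subsequence converging to some $u\in\mathcal A$, weakly in $W^{2,2}$, strongly in $W^{1,2}$ and almost everywhere. Then $\tau(v_k)=\Pi(v_k)\Delta v_k\rightharpoonup\tau(u)$ in $L^2$. By lower semicontinuity, $u$ lies in $\mathcal A_0$ and minimizes $\E$ there. By \eqref{far} it minimizes $\E$ on all of $\mathcal A$. It is therefore conformal-harmonic, and smooth in the interior by Theorem \ref{smooth}.

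If $v\in\mathcal A\setminus\mathcal A_0$, then $\|\tau(v)-\tau(u)\|_2^2\le4J(v)$, and \eqref{globalineq} follows from \eqref{far} and $\E(u)\le\E(\varphi)$. If $v\in\mathcal A_0$ and $w=v-u$, Theorem \ref{main}(i) gives $\|w\|^2\le C(\E(v)-\E(u))$. Moreover
\[
|\tau(v)-\tau(u)|\le|\Delta w|+C|w||du|^2+C|dw|(|du|+|dv|).
\]
The right side has $L^2$ norm at most $C\|w\|$, by Theorem \ref{ereg}, \eqref{hardy} and the Sobolev inequality. This proves \eqref{globalineq}, and with it the uniqueness of the minimizer. Finally, if $\varphi$ is conformal-harmonic, then $\varphi=u$ by Theorem \ref{main}(ii).
\end{proof}

\appendix

\section{Structure of $\E$ in every even dimension}\label{appA}

We first recall B\'erard's construction \cite{Be13}, which is local on $\M$. Let $g_+=r^{-2}(dr^2+g_r)$ be the Poincar\'e metric of $g$, with the even expansion of $g_r$ kept through order $r^{2m-2}$. Every smooth $u$ has an $\N$-valued extension $U(r,x)$, even in $r$, such that
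\[
\tau_{g_+}(U)=r^{2m}\mathcal O(u)+O(r^{2m+2}).
\]
The obstruction $\mathcal O(u)$ does not depend on the choice of $U$. Up to a nonzero constant, the energy density is the coefficient of $r^{-1}dr$ in
\begin{equation}\label{density}
|dU|^2_{g_+}dv_{g_+}=r^{1-2m}\big(|\partial_rU|^2+|d_\M U|^2_{g_r}\big)\,dr\,dv_{g_r}.
\end{equation}
Its Euler--Lagrange equation is $\mathcal O(u)=0$. For real functions, $\mathcal O$ is a nonzero multiple of $P$; see also \cite{GZ}. We fix the constant so that a compactly supported function $f$ has energy $\int fPf$.

This density is used modulo divergences. On a manifold with boundary we define $\E$ by a representative of the form in Lemma \ref{structure}(a), as \eqref{energy} does for $m=2$. Theorem \ref{main} holds for any fixed choice of such a representative.

\begin{proof}[Proof of Lemma \ref{structure}]
Expand $U=\sum_{i<m}r^{2i}U_i+O(r^{2m})$ in $\R^K$, with $U_0=u$. We have $\tau_{g_+}(U)=\Delta_{g_+}U-A(U)(dU,dU)_{g_+}$ and
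\[
\Delta_{g_+}=(r\partial_r)^2-2m\,r\partial_r+\big(r\partial_r\log\sqrt{\det g_r}\big)\,r\partial_r+r^2\Delta_{g_r}.
\]
For $1\le i<m$, the vanishing of the coefficient of $r^{2i}$ expresses $4i(i-m)U_i$ in terms of $U_0,\dots,U_{i-1}$. By induction, $U_i-D_iu\in\Pol(2,2i)$. Here $D_i$ is the scalar linear operator obtained when $A=0$; it has order at most $2i$ and annihilates constants. Substituting in \eqref{density}, we see that the density is the sum of the scalar densities of the components of $u$, plus an element of $\Pol(3,2m)$.

If a factor in some term has order $j>m$, the other factors have total order at most $2m-j$. Moving $j-m$ derivatives from this factor onto the rest of the term changes the density by a divergence. Afterwards all orders lie between $1$ and $m$, the number of factors has not decreased, and the total order has not increased. Doing this separately for the scalar density and for the remainder proves (a).

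For (b), let $\tilde f$ be the extension of $f$. Since $c$ is a geodesic, $\tau_{g_+}(c\circ\tilde f)=(\Delta_{g_+}\tilde f)\,c'(\tilde f)$. Hence $\mathcal O(c\circ f)=\mathcal O(f)\,c'(f)=0$.
\end{proof}

\section{Examples in dimension four}\label{appB}

\begin{ex}[Failure of convexity and uniqueness]\label{exA}
Let $\Sigma$ be a closed hyperbolic 3-manifold, and let $\M=[0,\pi]\times\Sigma$ carry the locally conformally flat metric $dt^2+g_\Sigma$. Here $\Sc=-6$ and $\Ric=-2g_\Sigma$, so $T=-4\,dt^2$. On functions of $t$ we thus have $Pf=f''''+4f''$. The function $f=\sin^2t$ satisfies $Pf=0$, and $f=f'=0$ on $\partial\M$. Therefore
\[
u_s=\big(\cos(s\sin^2t),\,\sin(s\sin^2t),\,0,\dots,0\big),\qquad s\in\R,
\]
are distinct smooth conformal-harmonic maps into $\Sp^n$ with the same Dirichlet data. They converge smoothly to a constant as $s\to0$, and
\[
\E(u_s)=4s^2|\Sigma|\int_0^\pi(\cos^22t-\sin^22t)\,dt=0.
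\]
\end{ex}

For the other two examples, identify $\Sp^2$ with $\mathbf C\cup\{\infty\}$ and put $\omega_\lambda(z)=\lambda\chi(z)z^{-k}$. Here $k\ge1$, and $\chi$ is a cutoff equal to $1$ near $0$ and supported in a small disk. The map $\omega_\lambda$ is holomorphic near $0$, and away from $0$ it tends smoothly to a constant as $\lambda\to0$. Hence $\tau(\omega_\lambda)\to0$ uniformly and $\int|d\omega_\lambda|^2\to8\pi k$. This energy concentrates at a point, so $\int|d\omega_\lambda|^4\to\infty$.

\begin{ex}[The truncation in \eqref{globalineq} is needed]\label{exB}
On the unit ball of $\mathbf C^2$ let
\[
v_\lambda(z_1,z_2)=\omega_\lambda\big((|z_1|-\tfrac12)+i(|z_2|-\tfrac12)\big).
\]
These maps equal a fixed constant near the boundary and near $\{z_1z_2=0\}$. In polar coordinates,
\[
\tau(v_\lambda)=\tau(\omega_\lambda)+|z_1|^{-1}\partial_1\omega_\lambda+|z_2|^{-1}\partial_2\omega_\lambda.
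\]
So $\E(v_\lambda)$ and $J(v_\lambda)$ stay bounded, while $\int|\Delta v_\lambda|^2\ge\int|dv_\lambda|^4\to\infty$.
\end{ex}

\begin{ex}[Positivity of $P$ does not give minimality]\label{exC}
Let $\M=D\times\Sigma$, where $D\subset\Sp^2$ is a cap smaller than a hemisphere and $\Sigma$ is a closed hyperbolic surface. Then $T=-2g_D+2g_\Sigma$. The first Dirichlet eigenvalue of $-\Delta$ on $\M$ is $\lambda_1(D)>2$. Hence $Q(f)\ge(\lambda_1(D)-2)\int|df|^2$ on $W_0^{2,2}$, and $P$ is positive.

Let $z$ be a conformal coordinate centered in $D$, and put $v_\lambda(z,y)=\omega_\lambda(z)$. These maps have the Dirichlet data of a constant, and
\[
\E(v_\lambda)=|\Sigma|\int_D\big(|\tau(\omega_\lambda)|^2-2|d\omega_\lambda|^2\big)\longrightarrow-16\pi k|\Sigma|.
\]
Since $k$ is arbitrary, $\E$ is unbounded below in this Dirichlet class, although Theorem \ref{main}(i) applies to its small members.
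\end{ex}

\begin{thebibliography}{99}

\bibitem{Be08} V. B\'erard, \emph{Un analogue conforme des applications harmoniques}, C. R. Math. Acad. Sci. Paris \textbf{346} (2008), 985--988.

\bibitem{Be13} V. B\'erard, \emph{Les applications conforme-harmoniques}, Canad. J. Math. \textbf{65} (2013), 266--298; arXiv:1203.5512.

\bibitem{BM} O. Biquard and F. Madani, \emph{A construction of conformal-harmonic maps}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 967--970.

\bibitem{CM} T. H. Colding and W. P. Minicozzi, \emph{Width and finite extinction time of Ricci flow}, Geom. Topol. \textbf{12} (2008), 2537--2586.

\bibitem{GJMS} C. R. Graham, R. Jenne, L. J. Mason and G. A. J. Sparling, \emph{Conformally invariant powers of the Laplacian. I. Existence}, J. London Math. Soc. (2) \textbf{46} (1992), 557--565.

\bibitem{GZ} C. R. Graham and M. Zworski, \emph{Scattering matrix in conformal geometry}, Invent. Math. \textbf{152} (2003), 89--118.

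\bibitem{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem{HHW} J. Hineman, T. Huang and C. Wang, \emph{Regularity and uniqueness of a class of biharmonic map heat flows}, Calc. Var. Partial Differential Equations \textbf{50} (2014), 491--524.

\bibitem{LaL} T. Lamm and L. Lin, \emph{Estimates for the energy density of critical points of a class of conformally invariant variational problems}, Adv. Calc. Var. \textbf{6} (2013), 391--413.

\bibitem{LR} T. Lamm and T. Rivi\`ere, \emph{Conservation laws for fourth order systems in four dimensions}, Comm. Partial Differential Equations \textbf{33} (2008), 245--262.

\bibitem{LL} P. Laurain and L. Lin, \emph{Energy convexity of intrinsic bi-harmonic maps and applications I: Spherical target}, J. Reine Angew. Math. \textbf{772} (2021), 53--81; arXiv:1805.09428.

\bibitem{LS} H. Leinfelder and C. G. Simader, \emph{Schr\"odinger operators with singular magnetic vector potentials}, Math. Z. \textbf{176} (1981), 1--19.

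\bibitem{LRT} L. Lin, A. Ramirez-Luna and F. Tastan, \emph{Existence of extrinsic quasi-biharmonic maps and conformally extremal metrics -- Part I: compactness of almost quasi-biharmonic maps}, arXiv:2612.13939 (2026).

\bibitem{LZ} L. Lin and J. Zhu, \emph{Uniqueness of conformal-harmonic maps on locally conformally flat 4-manifolds}, arXiv:2206.05874 (2022).

\bibitem{MS} V. Maz'ya and T. Shaposhnikova, \emph{On pointwise interpolation inequalities for derivatives}, Math. Bohem. \textbf{124} (1999), 131--148.

\bibitem{Mo05} R. Moser, \emph{The blowup behavior of the biharmonic map heat flow in four dimensions}, Int. Math. Res. Pap. (2005), no. 7, 351--402.

\bibitem{Mo08} R. Moser, \emph{A variational problem pertaining to biharmonic maps}, Comm. Partial Differential Equations \textbf{33} (2008), 1654--1689.

\bibitem{Mo15} R. Moser, \emph{An $L^p$ regularity theory for harmonic maps}, Trans. Amer. Math. Soc. \textbf{367} (2015), 1--30.

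\bibitem{Sch} C. Scheven, \emph{An optimal partial regularity result for minimizers of an intrinsically defined second-order functional}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 1585--1605.

\bibitem{Sc} R. Schoen, \emph{Analytic aspects of the harmonic map problem}, Seminar on Nonlinear Partial Differential Equations, MSRI Publ. 2, Springer, 1984, 321--358.

\bibitem{St} P. Strzelecki, \emph{Gagliardo--Nirenberg inequalities with a BMO term}, Bull. London Math. Soc. \textbf{38} (2006), 294--300.

\bibitem{Wa} C. Wang, \emph{Biharmonic maps from $\R^4$ into a Riemannian manifold}, Math. Z. \textbf{247} (2004), 65--87.

\end{thebibliography}
\end{document}
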